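\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\renewcommand{\d}{\mathrm d}
\newcommand{\bc}{\mathbf c}
\newcommand{\id}{\mathrm{id}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Stable stars do not determine the equation of state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The equation of state of a static barotropic star determines a mass--radius curve, and the measurement of the neutron star equation of state rests on inverting this map. Only stable stars can be observed. We prove that for them the inversion can fail even with exact data. If a smooth causal equation of state has a stable branch beyond an unstable one, as happens for twin stars, then it lies in families of causal equations of state, of arbitrarily large dimension, which have exactly the same stable masses and radii and yet differ at the central pressures of stable stars. More generally, an unobserved interval of central pressures, however short, destroys uniqueness above it. In the analytic case the density is then undetermined at every higher pressure. The main tool is an existence theorem for the inverse stellar structure problem: every small smooth deformation of a mass--radius arc is again a mass--radius arc. The results on existence and on gaps hold for liquid and gaseous stars, in general relativity and in Newtonian gravity.
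\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The stellar structure equations and the mass--radius curve}

A static, spherically symmetric star with pressure $p$ and density $\varrho(p)$ solves
\begin{equation}\label{E:TOV}
\frac{\d m}{\d r}=4\pi r^2\varrho(p),\qquad
\frac{\d p}{\d r}=-(\varrho(p)+\beta p)\,\frac{m+4\pi\beta r^3p}{r(r-2\beta m)},\qquad m(0)=0,\quad p(0)=p_c.
\end{equation}
The gravitational constant is $1$, and $\beta\ge0$ is the inverse square of the speed of light. For $\beta=1$ these are the Tolman--Oppenheimer--Volkoff equations, and for $\beta=0$ they describe the steady states of the Euler--Poisson system. The radius $R$ is the first zero of $p$, and the mass is $M=m(R)$. As the central pressure varies, we obtain the \emph{mass--radius curve}
\[
\Gamma_\varrho(p_c):=(R,M).
\]
The \emph{inverse stellar structure problem} is to find the equation of state $\varrho$ from this curve.

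\subsection{The inverse problem and related literature}

The mass--radius curve says a great deal about the interior of a star. By the turning point principle of Zel'dovich and Wheeler (see~\cite{HTWW}), its winding counts the radial growing modes. This was proven by Lin and Zeng~\cite{LZ} for Newtonian gaseous stars, and by Had\v zi\'c and Lin~\cite{HL}, building on~\cite{HLR}, for relativistic ones. For liquid stars it was proven by Lam~\cite{Lam} in the Newtonian case and by Hao and Xu~\cite{HX} in the relativistic case. Our starting point is the theme of~\cite{Lam}, that bulk observables diagnose the interior. We ask which curves occur, and how much the observable part of a curve reveals.

Gerlach~\cite{Gerlach} and Lindblom~\cite{L92} proposed to recover $\varrho$ step by step. If $\varrho$ is known up to some pressure, one integrates inwards from the surface of the next star on the curve, and reads off the next value of $\varrho$ from the small core that remains. Lindblom points out in~\cite{L98} that this argument is not a rigorous proof. Lindblom and Indik~\cite{LI} ask whether exact knowledge of the macroscopic observables determines $\varrho$, and study the question numerically; see also~\cite{L14}. In the literature on neutron star inference, the map from equations of state to mass--radius relations is commonly taken to be a bijection~\cite{FFM,OSP,SL}. We know of no existence theorem for the inverse problem.

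The stepping procedure needs every star on the curve, whereas the observable curve has gaps. Very light neutron stars are not seen, and unstable stars cannot be seen at all. A strong phase transition can produce an unstable arc followed by a further stable branch~\cite{Gerlach,AHP,AS}. It is clear that a gap interrupts the procedure. This does not decide whether the stars beyond the gap, which contain matter at all the missing pressures, determine what is missing. Different equations of state with \emph{nearly} equal observables are known numerically~\cite{ABPR,RM}. We show that the degeneracy can be exact.

\subsection{Informal statement of the main results}

Theorem~\ref{T:EXIST} is the existence theorem. Over a range of pressures where $\varrho$ is smooth, every small smooth deformation of the mass--radius curve that starts inside the range is produced by an equation of state. Every smooth continuation of the curve, small or not, is produced for a short while.

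Theorems~\ref{T:COMP} and~\ref{T:GAP} concern missing data. Any small change of $\varrho$ at low pressures can be compensated exactly along a given arc of stars with higher central pressures. Such a change may create, move or smooth out a first-order phase transition. If only an arbitrarily short interval of central pressures is unobserved, there are still families of any finite dimension with the same observed curve. Their members differ at pressures \emph{above} the gap.

Theorem~\ref{T:STABLE} is the result in the title. Whenever a stable branch follows unstable stars, the masses and radii of \emph{all} stable stars do not determine the equation of state on that branch. Corollary~\ref{C:TWINS} shows that such branches exist, in any number.

The proofs rest on the following structure. A change of the density moves the star with a given central enthalpy both along and across the curve. The motion across the curve is an Abel integral of order $3/2$ of the change. (For a density jump this exponent is visible in the expansions of~\cite{L98}.) An Abel operator is invertible with a loss of derivatives, and it is of Volterra type, so its inverse carries a disturbance of the curve up to all higher pressures. The motion along the curve is less regular than the motion across it. We absorb it into a reparametrisation, at the cost of a quadratic error, and apply the Nash--Moser theorem in the form due to Zehnder~\cite{Zehnder} and Hamilton~\cite{Ham}.

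\section{Formulation and results}\label{S:results}

\subsection{Equations of state and solvability}

\begin{definition}\label{D:EOS}
An \emph{equation of state} is a non-decreasing function $\varrho:(0,\infty)\to(0,\infty)$ with $\int_0^1(\varrho(p)+\beta p)^{-1}\d p<\infty$. A \emph{window} for $\varrho$ is an interval $[p_0,p_4]\subset(0,\infty)$ such that $\varrho$ is $C^\infty$ with $\varrho'>0$ in a neighbourhood of it, and all stars with central pressure in it have finite radius.
\end{definition}

No regularity is required below the window. Jumps of $\varrho$ are first-order phase transitions. The matter may be liquid, $\varrho(0+)>0$, or gaseous, $\varrho(0+)=0$. For example, the three-dimensional liquid Lane--Emden stars of~\cite{Lam} have $\beta=0$ and $\varrho=(1+p)^{1/\gamma}$, and every compact interval in $(0,\infty)$ is a window for them.

In the next three theorems we fix $\beta\ge0$, an equation of state $\varrho$, a window $[p_0,p_4]$, and pressures
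\[
p_0<p_1<p_2<p_3<p_4.
\]
Let $\mathcal F$ be the Fr\'echet space of smooth maps $f:[p_0,p_4]\to\R^2$ that vanish on $[p_0,p_1]$.

\begin{theorem}[Solvability of the inverse problem]\label{T:EXIST}\leavevmode
\begin{enumerate}[(i)]
\item For every $f$ in a neighbourhood of $0$ in $\mathcal F$ there are an equation of state $\varrho_f$ and a smooth map $\sigma_f:[p_0,p_3]\to[p_0,p_4)$ with $\sigma_f'>0$ such that
\begin{equation}\label{E:REAL}
\Gamma_{\varrho_f}(\sigma_f(p))=\Gamma_\varrho(p)+f(p),\qquad p_0\le p\le p_3.
\end{equation}
The difference $\varrho_f-\varrho$ is smooth and supported in $[p_1,p_4]$, and $\sigma_f(p)=p$ for $p\le p_1$. The map $f\mapsto(\varrho_f-\varrho,\sigma_f)$ is continuous in the $C^\infty$ topologies, is smooth along smooth finite-dimensional families, and sends $0$ to $(0,\id)$.
\item Let $\Gamma^\sharp:[p_0,p_4]\to\R^2$ be any smooth curve equal to $\Gamma_\varrho$ on $[p_0,p_1]$. For some $\epsilon>0$, the arc $\Gamma^\sharp([p_0,p_1+\epsilon])$ is part of the mass--radius curve of an equation of state that equals $\varrho$ on $(0,p_1]$ and is smooth in the window.
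\end{enumerate}
\end{theorem}

The strict causality condition $\varrho'>\beta$ is open in the window, so the small deformations above preserve it.

\subsection{Gaps in the data}

\begin{theorem}[Exact compensation]\label{T:COMP}
There is $\delta>0$ with the following property. Let $\tilde\varrho$ be any equation of state with $\tilde\varrho=\varrho$ on $[p_0,\infty)$ and
\begin{equation}\label{E:DIST}
\int_0^{p_0}\Big|\frac1{\tilde\varrho(p)+\beta p}-\frac1{\varrho(p)+\beta p}\Big|\,\d p<\delta.
\end{equation}
Then there are an equation of state $\hat\varrho$, equal to $\tilde\varrho$ outside $[p_1,p_4]$, and an increasing reparametrisation $\sigma$ such that
\[
\Gamma_{\hat\varrho}(\sigma(p))=\Gamma_\varrho(p),\qquad p_2\le p\le p_3.
\]
As the integral in~\eqref{E:DIST} tends to zero, $\hat\varrho\to\varrho$ in $C^\infty[p_0,p_4]$.
\end{theorem}

\begin{remark}[Phase transitions]
Condition~\eqref{E:DIST} allows us to replace a jump of any size below $p_0$ by a steep smooth rise, to move the jump slightly, or to insert a small jump where $\varrho$ increases strictly. Thus the exact arc $\Gamma_\varrho([p_2,p_3])$ cannot decide whether the stars on it contain a first-order phase transition.
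\end{remark}

In the next theorem $G$ is the set of central pressures that are not observed. Stars with central pressure at most $p_1$ are unaffected by the deformations, because the equation of state is unchanged there.

\begin{theorem}[Non-uniqueness above a gap]\label{T:GAP}
Let $G\subset(p_1,p_2)$ be open with $\sup G=p_2$, and let $p_2<p'<p_3$. For every $N\ge1$ there are $f_1,\dots,f_N\in\mathcal F$, supported in a compact set $K\subset G$, such that the equations of state $\varrho_\lambda:=\varrho_{\lambda_1f_1+\dots+\lambda_Nf_N}$ have the following properties for $\lambda$ in a ball about $0\in\R^N$.
\begin{enumerate}[(i)]
\item $\Gamma_{\varrho_\lambda}(\sigma_\lambda(p))=\Gamma_\varrho(p)$ for all $p\in[p_0,p_3]\setminus K$, where $\sigma_\lambda$ is the corresponding map in~\eqref{E:REAL}.
\item The restrictions of the $\varrho_\lambda$ to $[p_2,p']$ are pairwise distinct.
\item Suppose that $\varrho$ is real-analytic near $[p_0,p']$. Let $q_1,\dots,q_n\in(p_2,p')$ be distinct, let $j\ge0$, and put $N=n(j+1)$. Then the $f_i$ can be chosen so that, in addition,
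\[
\lambda\mapsto\big(\varrho_\lambda^{(l)}(q_i)\big)_{1\le i\le n,\ 0\le l\le j}
\]
is a local diffeomorphism at $\lambda=0$.
\end{enumerate}
\end{theorem}

So in the analytic case the density and the sound speed at any finite number of pressures above the gap can be varied independently, without moving the observed curve.

\subsection{Stable stars}

Now let $\beta=1$. We work in the class of Had\v zi\'c and Lin~\cite{HL}, with smoothness and strict causality added.

\begin{definition}\label{D:ADM}
An equation of state is \emph{admissible} if:
\begin{enumerate}[(a)]
\item $\varrho\in C^\infty(0,\infty)$ and $\varrho'>1$;
\item $\varrho(0+)=0$, and near $\rho=0$ the inverse function has the form $k\rho^\gamma(1+\upsilon(\rho))$, with $k>0$, $4/3<\gamma<2$, $\upsilon\in C^1$ and $\upsilon(0)=0$;
\item $|p-c_s^2\varrho(p)|\le Cp^{1/2}$ for all $p>0$, with constants $C>0$ and $0<c_s\le1$.
\end{enumerate}
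A star is \emph{stable} if the radially linearised Einstein--Euler system has no growing mode, and \emph{unstable} otherwise. We write $\mathcal S(\varrho)\subset\R^2$ for the set of pairs $(R,M)$ of all stable stars.
\end{definition}

All stars of an admissible equation of state have finite radius~\cite{HL}.

\begin{theorem}[Stable stars do not determine the equation of state]\label{T:STABLE}
Let $\varrho$ be admissible. Suppose that the stars with central pressure near some $p'$ are stable, and that some star with smaller central pressure is unstable. Let $p_2<p'$ be the supremum of the unstable central pressures below $p'$, so that $[p_2,p']$ is a stable branch. Fix $p_1\in(0,p_2)$.

Then for every $N$ there is a smooth family of admissible equations of state $\varrho_\lambda$, with $\lambda$ in a ball about $0\in\R^N$ and $\varrho_0=\varrho$, such that
\[
\mathcal S(\varrho_\lambda)=\mathcal S(\varrho)\qquad\text{for all }\lambda,
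\]
while the restrictions of the $\varrho_\lambda$ to $[p_2,p']$ are pairwise distinct. They all equal $\varrho$ for $p\le p_1$ and for large $p$. If $\varrho$ is real-analytic near $[p_2,p']$, the conclusion of Theorem~\ref{T:GAP}(iii) can be arranged as well.
\end{theorem}

\begin{corollary}[Existence of twins]\label{C:TWINS}
For every $n\ge2$ there is an admissible equation of state with $n$ stable stars of equal mass, lying in the interiors of $n$ different stable branches. In particular, there are admissible equations of state to which Theorem~\ref{T:STABLE} applies.
\end{corollary}

\begin{corollary}[Further measurements]\label{C:MEAS}
In Theorems~\ref{T:GAP} and~\ref{T:STABLE}, let $\Phi$ be any finite list of real observables that depend continuously on the equation of state in the $C^\infty$ topology. Then there are two equations of state with the same observed masses and radii and the same value of $\Phi$, which differ on $[p_2,p']$.
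\end{corollary}

One may think of the tidal deformabilities or moments of inertia of finitely many stars.

\begin{remark}[Scope]
The deformations are small, and we give no numerical value for their size. Stability means spectral stability under radial perturbations. We make no claim about uniqueness from the complete curve, unstable stars included, and our results are consistent with it.
\end{remark}

\section{Proof of results}\label{S:proof}

Section~\ref{S:direct} sets up the direct problem. Section~\ref{S:abel} computes its derivative and inverts the resulting Abel operator. The theorems are proven in Sections~\ref{S:exist}--\ref{S:stable}.

We write $\norm{\cdot}_j$ for the $C^j$ norm and use the tame calculus of Hamilton~\cite{Ham}. A continuous map $\Phi$ is \emph{tame} if locally $\norm{\Phi(w)}_j\le C_j(1+\norm w_{j+d})$ for some $d$ and all large $j$. It is \emph{smooth tame} if it is smooth and all its derivatives are tame. Our spaces consist of smooth functions on a rectangle or an interval, possibly flat at the left endpoint. They are tame Fr\'echet spaces, by~\cite[II.1.3]{Ham} and Seeley's extension operator~\cite{Seeley}. We use the following facts.
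\begin{enumerate}[(H1)]
\item Nonlinear differential operators, the composition $(f,\tau)\mapsto f\circ(\id+\tau)$, and compositions of smooth tame maps are smooth tame~\cite[II.2]{Ham}.
\item If a smooth tame family of linear maps is invertible, and the family of inverses is tame and continuous, then the family of inverses is smooth tame~\cite[Theorem II.3.1.1]{Ham}. Continuity follows from tame bounds and the identity $L_1^{-1}-L_2^{-1}=L_1^{-1}(L_2-L_1)L_2^{-1}$.
\item \cite[Theorem III.3.3.1]{Ham} Let $\mathcal N(w,f)$ be a smooth tame map between tame spaces, defined on a neighbourhood $\mathcal U$ of a zero $(w_0,f_0)$. Suppose that on $\mathcal U$
\[
D_w\mathcal N(w,f)\,\mathcal V(w,f)k=k+\mathcal Q(w,f)\{\mathcal N(w,f),k\},
\]
where $\mathcal V$ and $\mathcal Q$ are smooth tame, $\mathcal V$ is linear in $k$, and $\mathcal Q$ is bilinear. Then there is a smooth tame map $f\mapsto w(f)$, defined near $f_0$, with $(w(f),f)\in\mathcal U$ and $\mathcal N(w(f),f)=0$.
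\end{enumerate}

\subsection{Envelopes and cores}\label{S:direct}

We split each star at the pressure $p_0$ into an \emph{envelope} $\{p\le p_0\}$ and a \emph{core} $\{p\ge p_0\}$. Throughout,
\begin{equation}\label{E:YGJ}
y:=\Big(1-\frac{2\beta m}r\Big)^{1/2},\qquad g:=\frac{m/r^3+4\pi\beta p}{y^2}.
\end{equation}
Buchdahl's inequality~\cite{Buch} gives $y\ge1/3$ at every radius.

In the envelope we take $p$ as the independent variable. With $e(p):=(\varrho(p)+\beta p)^{-1}$, the equations are
\begin{equation}\label{E:ENV}
\frac{\d r}{\d p}=-\frac{e}{gr},\qquad\frac{\d m}{\d p}=-\frac{4\pi r}{g}(1-\beta pe).
\end{equation}
The right side is smooth in $(r,m)$ where $m>0$ and $r>2\beta m$, and it is affine in $e\in L^1(0,p_0)$. Hence the flow from $p=p_0$ to $p=0$ is a diffeomorphism $\mathcal E$, defined near any compact set of cores of finite stars. Gronwall's inequality, applied to~\eqref{E:ENV} and its variational equations, shows that $\mathcal E$ and $\mathcal E^{-1}$ depend continuously in $C^\infty$ on $(\beta,e)\in\R\times L^1$.

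In the core we follow Lindblom~\cite{L92} and use the enthalpy $h:=\int_{p_0}^pe$. Let $p=P(h)$ be the inverse function. The density is $\rho(h)=P'(h)-\beta P(h)$, and
\begin{equation}\label{E:CORE}
\frac{\d}{\d h}(r,m)=-\frac1{gr}\,(1,\,4\pi r^2\rho(h)).
\end{equation}
Put $a:=h(p_1)$ and $\kappa_+:=h(p_4)$, and fix $\kappa\in(h(p_3),\kappa_+)$. We denote the central enthalpy by $x$. The \emph{core curve} $\bc(x)$ is the value of $(r,m)$ at $h=0$. Thus
\[
\Gamma_\varrho(P(x))=\mathcal E(\bc(x)).
\]

To resolve the centre, write
\[
h=x(1-z),\qquad r^2=xz\,u,\qquad m=r^3\mu,\qquad(x,z)\in Q:=[a/2,\kappa]\times[0,1].
\]
Then $g=(\mu+4\pi\beta P)/(1-2\beta xzu\mu)$, and~\eqref{E:CORE} becomes
\begin{equation}\label{E:FUCHS}
z\partial_zu=\frac2g-u,\qquad z\partial_z\mu=\frac{4\pi\rho-3\mu}{gu},
\end{equation}
with $P$ and $\rho$ evaluated at $x(1-z)$.

By Rendall and Schmidt~\cite{RS}, the regular solution with a given central value is unique, and $h$ and $\mu$ are jointly smooth in $x$ and $r^2$. Since $\partial h/\partial(r^2)=-g/2<0$, the \emph{profile} $v:=(u,\mu)$ is smooth on $Q$. At $z=0$ we have $\mu=4\pi\rho(x)/3$ and $u=2/g$.

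\begin{lemma}[The direct problem]\label{L:direct}
Near the given data, the profile $v\in C^\infty(Q)^2$ is a smooth tame function of $(\beta,P)\in\R\times C^\infty[0,\kappa]$. If $P$ is real-analytic on $[0,x']$, then $v$ is real-analytic for $x\le x'$.
\end{lemma}

\begin{proof}
The map $P\mapsto(P,P')(x(1-z))$ is linear and tame. By (H1), the difference of the two sides of~\eqref{E:FUCHS} is therefore a smooth tame function of $(v,\beta,P)$. Its derivative in $v$ is $z\partial_z+B(x,z)$, and at the given solution
\[
B(x,0)=\begin{pmatrix}1&2g^{-2}\\0&3/2\end{pmatrix}.
\]
Choose $L$ so large that $\langle B(x,0)\xi,\xi\rangle\ge\frac34|\xi|^2$ for the norm $|\xi|^2=\xi_1^2+L\xi_2^2$. For all $B$ in a small $C^1$ neighbourhood we then have $\langle B\xi,\xi\rangle\ge(\frac12-Cz)|\xi|^2$. So the propagator of $z\partial_z\xi+B\xi=0$ satisfies
\[
|U(z,z')|\le C(z'/z)^{1/2},\qquad0<z'\le z\le1.
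\]
The equation $z\partial_z\xi+B\xi=k$ therefore has exactly one bounded solution,
\[
\xi(x,z)=\int_0^1U(z,\theta z)\,k(x,\theta z)\,\frac{\d\theta}\theta,\qquad\text{and}\qquad\norm\xi_0\le C\norm k_0.
\]
As a function of $\theta$, the matrix $U(z,\theta z)$ solves $\theta\partial_\theta U=UB(x,\theta z)$ with $U=I$ at $\theta=1$. By Duhamel's formula, its derivatives of order $j$ in $(x,z)$ are $O(\theta^{1/2}(1+|\log\theta|)^j)$. Hence $\xi$ is smooth on $Q$.

The derivative $\partial_x^i\partial_z^l\xi$ solves an equation of the same form with $B+l$ in place of $B$, and the same bound applies to it. By the Leibniz rule and interpolation, with $\norm B_1$ bounded,
\[
\norm\xi_j\le C_j\big(\norm k_j+\norm B_j\norm\xi_0+\norm\xi_{j-1}\big).
\]
Induction gives $\norm\xi_j\le C_j(\norm k_j+\norm B_j\norm k_0)$. By (H2), and (H3) with $\mathcal Q=0$, equation~\eqref{E:FUCHS} has a solution that is smooth tame in $(\beta,P)$. By uniqueness of regular stars, it is the profile.

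If $P$ is analytic, then~\eqref{E:FUCHS} is a Briot--Bouquet system with analytic parameter $x$. Its exponents $-1$ and $-3/2$ are negative, so the regular solution is analytic near $z=0$. For $z>0$ it solves a non-singular analytic equation.
\end{proof}

\subsection{The variation across the curve is an Abel integral}\label{S:abel}

Let $E$ be the space of smooth functions on $[0,\kappa]$ that vanish on $[0,a]$. For small $W\in E$, let $\bc_W$ be the core curve of $P+W$. Note that $\bc_W=\bc$ on $[a/2,a]$. A dot denotes the derivative with respect to $W$ in a direction $\dot W\in E$.

\begin{lemma}\label{L:normal}
We have $\bc_W'\ne0$, and
\begin{equation}\label{E:T}
\det(\bc_W',\dot\bc_W)(x)=(T_W\dot W)(x):=\int_0^1\dot W(x(1-z))\,\Psi_W(x,z)\,\frac{\d z}{\sqrt z}.
\end{equation}
Here $W\mapsto\Psi_W\in C^\infty(Q)$ is smooth tame, and $\Psi_W(x,0)>0$. If $P$ is real-analytic on $[0,x']$, then $\Psi_0$ is real-analytic for $x\le x'$.
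\end{lemma}

\begin{proof}
In this proof $P$ and $\rho$ refer to $P+W$. Let $s:=x-h=xz$, and let $\mathcal D:=\partial_x+x^{-1}(1-z)\partial_z$ be the derivative in $x$ at fixed $h$. Define the Jacobi field
\begin{equation}\label{E:V}
V=(V_r,V_m):=\mathcal D(r,m),\qquad\eta:=V_m-4\pi r^2\rho V_r.
\end{equation}
The vector
\begin{equation}\label{E:RV}
rV=\Big(\tfrac12\mathcal D(r^2),\ r^4\mathcal D\mu+\tfrac32r^2\mu\,\mathcal D(r^2)\Big)
\end{equation}
is smooth on $Q$ and equals $(u/2,0)$ at $z=0$. Since $V$ solves the linearisation of~\eqref{E:CORE}, it never vanishes. In particular $\bc_W'=V|_{h=0}\ne0$.

With $A:=1/(gr)$, regarded as a function of $(r,m,p)$, equation~\eqref{E:CORE} reads $\partial_s(r,m)=A\,(1,4\pi r^2\rho)$. We have $\partial_pA=-4\pi\beta A/(gy^2)$. Put $J:=\mathrm e^{-\beta h}/y$. Direct differentiation gives
\begin{equation}\label{E:J}
\frac{\d}{\d r}\log J=\frac{4\pi\beta r(\rho+\beta P)}{y^2}=\frac{4\pi\beta rP'}{y^2}.
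\end{equation}
Along a solution, the divergence of the vector field in $(r,m)$ is therefore
\[
\partial_rA+4\pi r^2\rho\,\partial_mA=\partial_s\log A+\frac{P'\partial_pA}A=\partial_s\log\frac AJ.
\]
The variation $(\dot r,\dot m)$ at fixed $(x,h)$ solves the linearised equation with the source
\[
\dot W\,\partial_pA\,(1,4\pi r^2\rho)+\big(0,\ 4\pi r^2A(\dot W'-\beta\dot W)\big).
\]
By Liouville's formula, $\Delta:=(J/A)(V_r\dot m-V_m\dot r)$ satisfies
\[
\partial_s\Delta=4\pi J\Big(r^2V_r(\dot W'-\beta\dot W)+\frac{\beta\eta}{gy^2}\dot W\Big).
\]
At the centre $\dot r=O(r)$ and $\dot m=O(r^3)$, so $\Delta=O(r^3)$.

Since $r=\sqrt z\sqrt{xu}$, we can write
\[
4\pi Jr^2V_r=\sqrt z\,K_1,\qquad\frac{4\pi\beta J\eta}{gy^2}=\sqrt z\,K_2.
\]
Indeed $r^2V_r=\frac12r\,\mathcal D(r^2)$ and $\eta=r^3\mathcal D\mu+(3\mu-4\pi\rho)r^2V_r$. So $K_1$ and $K_2$ are smooth expressions in $x,z,P,\rho,v$ and the first derivatives of $v$, and $K_1(x,0)>0$.

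Now integrate over $0<s<x$. Use $x\dot W'(x(1-z))=-\partial_z[\dot W(x(1-z))]$ and integrate by parts. The boundary terms vanish because $\dot W(0)=0$, and we get
\[
\Delta|_{h=0}=\int_0^1\dot W(x(1-z))\Big(\tfrac12K_1+z\partial_zK_1+xz(K_2-\beta K_1)\Big)\frac{\d z}{\sqrt z}.
\]
Dividing by the positive factor $(J/A)|_{z=1}$ gives~\eqref{E:T}. The properties of $\Psi_W$ follow from Lemma~\ref{L:direct} and (H1).
\end{proof}

\begin{lemma}[Inversion]\label{L:abel}
For small $W$, the operator $T_W:E\to E$ is invertible, and $(W,F)\mapsto T_W^{-1}F$ is smooth tame. Moreover, for $F\in C_c^\infty(a,\kappa)$ and $x$ to the right of its support,
\begin{equation}\label{E:GREEN}
(T_0^{-1}F)(x)=\int(x-t)^{-3/2}\,\mathcal G(x,t)\,F(t)\,\d t.
\end{equation}
The function $\mathcal G$ is smooth on the triangle $\{a\le t\le x\le\kappa\}$, and $\mathcal G(t,t)<0$. If $P$ is real-analytic on $[0,x']$, then $\mathcal G$ is real-analytic for $x\le x'$.
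\end{lemma}

\begin{proof}
Let $\mathcal A$ be the operator~\eqref{E:T} with $\Psi=1$, that is, $\mathcal Aw(x)=x^{-1/2}\int_0^x(x-t)^{-1/2}w(t)\,\d t$. By Abel's inversion formula it is a bijection of $E$, with
\begin{equation}\label{E:AINV}
\mathcal A^{-1}\zeta(x)=\frac1\pi\frac{\d}{\d x}\int_a^x\frac{\sqrt t\,\zeta(t)}{\sqrt{x-t}}\,\d t,\qquad\norm{\mathcal A^{-1}\zeta}_j\le C_j\norm\zeta_{j+1}.
\end{equation}

For $0<b<z$ we have the elementary identity
\[
\frac1{\sqrt z}=\frac1\pi\int_b^z\frac{\sqrt b\;\d c}{c\sqrt{(c-b)(z-c)}}.
\]
Write $\Psi(x,z)=\Psi(x,0)+\int_0^z\partial_z\Psi(x,b)\,\d b$ in~\eqref{E:T}, and apply this identity to the second term. Note that
\[
\int_c^1w(x(1-z))(z-c)^{-1/2}\,\d z=\sqrt{1-c}\;\mathcal Aw(x(1-c)).
\]
By Fubini's theorem and the substitutions $b=c\theta$ and $t=x(1-c)$, we obtain
\[
T_Ww=\Psi(\cdot,0)\,(I+\mathcal K)\,\mathcal Aw,\qquad\mathcal K\zeta(x):=\int_a^x\ell(x,t)\zeta(t)\,\d t,
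\]
where
\[
\ell(x,t):=\frac{\sqrt{t/x}}{\pi x\Psi(x,0)}\int_0^1\sqrt{\frac\theta{1-\theta}}\;\partial_z\Psi\big(x,\theta(1-t/x)\big)\,\d\theta.
\]
The kernel $\ell$ is smooth on the triangle, and $\norm\ell_j\le C_j(1+\norm\Psi_{j+1})$.

The Volterra equation $\zeta+\mathcal K\zeta=\tilde F$ has a unique solution, and $\norm\zeta_0\le C\norm{\tilde F}_0$ by Gronwall's inequality. Differentiating the equation $j$ times shows that $\zeta\in E$ if $\tilde F\in E$, and that
\[
\norm\zeta_j\le\norm{\tilde F}_j+C_j\big(\norm\ell_j\norm\zeta_0+\norm\zeta_{j-1}\big).
\]
Hence $\norm\zeta_j\le C_j(\norm{\tilde F}_j+\norm\ell_j\norm{\tilde F}_0)$. With~\eqref{E:AINV}, this shows that $T_W^{-1}$ is tame. It is smooth tame by (H2).

Now let $W=0$ and $\tilde F:=F/\Psi(\cdot,0)$. Then $\zeta(x)=\tilde F(x)-\int_a^x\varpi(x,t)\tilde F(t)\,\d t$, where the resolvent kernel is the smooth solution of
\[
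\varpi(x,t)=\ell(x,t)-\int_t^x\ell(x,t')\varpi(t',t)\,\d t'.
\]
If $\ell$ is analytic, then so is $\varpi$. Indeed, the Neumann series, with integration along segments, converges on a polydisc neighbourhood of the real triangle in $\mathbb C^2$. Put $t_\theta:=t+\theta(x-t)$ and
\[
\Theta(x,t):=\int_0^1(1-\theta)^{-1/2}\sqrt{t_\theta}\,\varpi(t_\theta,t)\,\d\theta.
\]
Inserting $\zeta$ into~\eqref{E:AINV} gives~\eqref{E:GREEN} with
\[
\mathcal G(x,t)=-\frac{\sqrt t+(x-t)\Theta+2(x-t)^2\partial_x\Theta}{2\pi\Psi(t,0)}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorems~\ref{T:EXIST} and~\ref{T:COMP}}\label{S:exist}

Let $E_+$ be the space of smooth functions on $[0,\kappa_+]$ that vanish on $[0,a]$.

\begin{proposition}[Solvability for cores]\label{P:core}
There is a smooth tame map $\mathbf f\mapsto(W,\tau)\in E\times E$, defined near $0\in E_+^2$ and sending $0$ to $(0,0)$, such that
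\begin{equation}\label{E:MATCH}
\bc_W(x)=(\bc+\mathbf f)(x+\tau(x)),\qquad a/2\le x\le\kappa.
\end{equation}
Its derivative at $0$ satisfies $\dot W=T_0^{-1}\det(\bc',\dot{\mathbf f})$.
\end{proposition}

\begin{proof}
For small $W,\tau,\mathbf f$ define
\[
\mathcal N(W,\tau;\mathbf f):=\bc_W-(\bc+\mathbf f)\circ(\id+\tau).
\]
This function vanishes on $[a/2,a]$, so we regard it as an element of $E^2$. The map $\mathcal N$ is smooth tame by Lemma~\ref{L:direct} and (H1). Differentiating its definition in $x$ gives
\[
(1+\tau')\,(\bc+\mathbf f)'\circ(\id+\tau)=\bc_W'-\partial_x\mathcal N.
\]
Hence, with $\hat\tau:=\dot\tau/(1+\tau')$,
\begin{equation}\label{E:DN}
D_{(W,\tau)}\mathcal N\,(\dot W,\dot\tau)=\dot\bc_W-\hat\tau\,\bc_W'+\hat\tau\,\partial_x\mathcal N.
\end{equation}

Given $k\in E^2$, Lemmas~\ref{L:normal} and~\ref{L:abel} show that the equation $\dot\bc_W-\hat\tau\bc_W'=k$ has exactly one solution in $E\times E$, namely
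\[
\dot W=T_W^{-1}\det(\bc_W',k),\qquad\hat\tau=\frac{(\dot\bc_W-k)\cdot\bc_W'}{|\bc_W'|^2}.
\]
Define $\mathcal Vk:=(\dot W,(1+\tau')\hat\tau)$ and $\mathcal Q\{k_1,k\}:=\hat\tau\,\partial_xk_1$. These maps are smooth tame, and~\eqref{E:DN} is the identity required in (H3). This gives~\eqref{E:MATCH}.

To see that $0$ is sent to $(0,0)$, let $w=(W,\tau)$ be a zero of $\mathcal N(\cdot\,;0)$ near $0$. The derivative of this map at $0$ is bijective with a tame inverse. By Taylor's formula and interpolation, for some $l$,
\[
\norm w_0\le C\norm w_l^2\le C\norm w_0\norm w_{2l}.
\]
So $w=0$ if the neighbourhood $\mathcal U$ in (H3) was chosen small enough. Finally, differentiate~\eqref{E:MATCH} at $\mathbf f=0$ and take the determinant with $\bc'$. This gives the formula for $\dot W$.
\end{proof}

We convert $W$ into an equation of state. Put $P_W:=P+W$, and fix a smooth function $\chi$ that equals $1$ on a neighbourhood of $[0,p_3]$ and is supported in $\{p<P(\kappa)\}$. For small $W$, define for $p\ge p_0$
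\begin{equation}\label{E:NEWEOS}
\varrho^W:=\varrho+\chi\cdot\big((P_W'-\beta P_W)\circ P_W^{-1}-\varrho\big),\qquad\sigma\big(P(x+\tau(x))\big):=P_W(x).
\end{equation}
Then $\varrho^W-\varrho$ is $C^\infty$-small and supported in $[p_1,p_4]$, so $\varrho^W$ is increasing in the window. The map $\sigma$ is defined and $C^\infty$-close to the identity on $[p_0,p_3]$, and it takes values where $\chi=1$. By~\eqref{E:MATCH}, for $p_1\le p\le p_3$,
\begin{equation}\label{E:COREREAL}
\text{the core of $\varrho^W$ with central pressure $\sigma(p)$ has }(r,m)=(\bc+\mathbf f)(h(p)).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:EXIST}]
For (i), apply Proposition~\ref{P:core} to
\[
\mathbf f:=\mathcal E^{-1}(\mathcal E\circ\bc+f\circ P)-\bc\quad\text{on }[a,\kappa_+],
\]
extended by zero. This lies in $E_+^2$, depends smoothly on $f$, and vanishes for $f=0$. Let $\varrho_f:=\varrho$ below $p_0$ and $\varrho_f:=\varrho^W$ above. The envelope map is unchanged, so applying $\mathcal E$ to~\eqref{E:COREREAL} gives~\eqref{E:REAL}. The dependence on $f$ follows from Proposition~\ref{P:core} and~\eqref{E:NEWEOS}.

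For (ii), let $\chi_1$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $f(p):=\chi_1((p-p_1)/\epsilon)\,(\Gamma^\sharp-\Gamma_\varrho)(p)$. Since $\Gamma^\sharp-\Gamma_\varrho$ is flat at $p_1$, we have $f\to0$ in $\mathcal F$ as $\epsilon\to0$. Now apply (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:COMP}]
Let $\tilde{\mathcal E}$ be the envelope map of $\tilde\varrho$. Choose a smooth $\chi_2$ with $\chi_2=0$ on $[0,a]$ and $\chi_2=1$ on $[h(p_2),\kappa_+]$, and put
\[
\mathbf f:=\chi_2\cdot\big(\tilde{\mathcal E}^{-1}\circ\mathcal E\circ\bc-\bc\big).
\]
By the continuity of the envelope map, $\mathbf f\to0$ in $E_+^2$ as the integral in~\eqref{E:DIST} tends to zero. Let $W$ be given by Proposition~\ref{P:core}. Set $\hat\varrho:=\tilde\varrho$ below $p_0$ and $\hat\varrho:=\varrho^W$ above. For $p_2\le p\le p_3$, statement~\eqref{E:COREREAL} gives
\[
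\Gamma_{\hat\varrho}(\sigma(p))=\tilde{\mathcal E}\big((\bc+\mathbf f)(h(p))\big)=\mathcal E\big(\bc(h(p))\big)=\Gamma_\varrho(p).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{T:GAP}}\label{S:gap}

The idea is to bend the curve only over $G$, and to follow the effect upwards with the kernel~\eqref{E:GREEN}. This flexibility is akin to that of other nonlocal operators, as in~\cite{DSV}.

\begin{proof}[Proof of Theorem~\ref{T:GAP}]
Part (i) holds by~\eqref{E:REAL} for any choice of $f_i$ supported in $G$.

Put $b:=h(p_2)$ and $x':=h(p')$. Since $\bc'\ne0$ and $D\mathcal E$ is invertible, every $F\in C_c^\infty(h(G))$ has the form $\det(\bc',D\mathcal E^{-1}(f\circ P))$ for some $f\in\mathcal F$ with compact support in $G$. By Proposition~\ref{P:core}, the derivative of $W$ in the direction $f$ is $\dot W=T_0^{-1}F$.

Differentiate the relation $\varrho^W(P_W)=P_W'-\beta P_W$, which holds where $\chi=1$, and use $\varrho'(P)P'=P''-\beta P'$. This gives the first variation of the equation of state:
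\begin{equation}\label{E:RHODOT}
\dot\varrho(P(x))=P'(x)\Big(\frac{\dot W}{P'}\Big)'(x),\qquad b\le x\le x'.
\end{equation}

\emph{Part (ii).} We claim that the restrictions of $T_0^{-1}F$ to $[b,x']$, for $F\in C_c^\infty(h(G))$, span a space of infinite dimension. Since $\sup h(G)=b$, for each small $\epsilon>0$ there is such an $F_\epsilon\ge0$ with integral $1$ and support in $(b-\epsilon,b)$. By~\eqref{E:GREEN}, the functions $w_\epsilon:=T_0^{-1}F_\epsilon$ satisfy
\[
|w_\epsilon(x)|\le C(x-b)^{-3/2}\quad\text{on }(b,x'],\qquad|w_\epsilon(b+\epsilon)|\ge c\,\epsilon^{-3/2}.
\]
So they are bounded in the norm $\int_b^{x'}(x-b)|w|\,\d x$ and unbounded in the supremum norm. This is impossible in a finite-dimensional space, and the claim follows.

The map $\dot W\mapsto\dot\varrho$ in~\eqref{E:RHODOT} has a one-dimensional kernel. Hence there are $f_1,\dots,f_N$ whose variations $\dot\varrho$ are linearly independent on $[p_2,p']$. We can then find $N$ pressures in $[p_2,p']$ such that evaluating $\varrho_\lambda$ at them is a local diffeomorphism at $\lambda=0$. This proves (ii).

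\emph{Part (iii).} It suffices to show that $F\mapsto(\dot\varrho^{(l)}(q_i))_{i,l}$ maps onto $\R^N$. If it does not, some non-trivial linear combination of these numbers vanishes for all $F$. By~\eqref{E:RHODOT}, this is a non-trivial combination $\sum c_{il}\dot W^{(l)}(x_i)$, where $x_i:=h(q_i)>b$. By~\eqref{E:GREEN}, the function
\[
H(t):=\sum_{i,l}c_{il}\,\partial_x^l\big[(x-t)^{-3/2}\mathcal G(x,t)\big]_{x=x_i}
\]
vanishes on the open set $h(G)$.

Let $x_*$ be the least $x_i$ that carries a non-zero coefficient, and let $l_*$ be the highest order occurring there. The function $H$ is real-analytic on $(a,x_*)$, so it vanishes on this whole interval. But $\mathcal G(x_*,x_*)\ne0$, so $|H(t)|\ge c\,(x_*-t)^{-3/2-l_*}$ as $t\nearrow x_*$. This contradiction proves surjectivity. Choosing $f_1,\dots,f_N$ that are mapped to a basis gives (iii), and also (ii) for this family.
\end{proof}

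\subsection{Proof of Theorem~\ref{T:STABLE} and the corollaries}\label{S:stable}

We must show that the deformations neither create nor destroy stable stars. For this we use a form of the turning point principle that needs no non-degeneracy of the turning points.

The Jacobi field $V$ of~\eqref{E:V} continues through the envelope as a solution of the linearisation of~\eqref{E:ENV}. It never vanishes, and at the surface it is a positive multiple of $\Gamma_\varrho'(p_c)$. By~\eqref{E:RV}, its direction tends to $(1,0)$ at the centre. Follow its polar angle continuously from the value $0$ at the centre, and let $\omega(p_c)$ be the value at the surface. Thus $\omega(p_c)$ is a polar angle of the tangent $\Gamma_\varrho'(p_c)$.

By Lemma~\ref{L:direct}, formula~\eqref{E:RV} and the continuity of the envelope flow, $\omega$ is jointly continuous in $p_c$, $\beta$ and $\varrho$. Here $\varrho$ varies in $C^\infty$ on a window containing $p_c$ in its interior, and in the sense of~\eqref{E:DIST} below the window.

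In the next two lemmas $\beta=1$ and $\varrho$ is admissible. We measure $h$ from the surface, which changes $J$ only by a constant factor. Put
\[
\alpha:=\frac{4\pi r^2\rho'(h)}J,\qquad Y:=\frac{J(1+8\pi r^2p)}{r^2y^4}.
\]
We use two results of~\cite{HLR,HL}. First, the number of growing modes tends to infinity as $p_c\to\infty$. Second, it equals the negative Morse index of Chandrasekhar's energy on density perturbations of mean zero. In terms of the perturbation $\xi(r)$ of the enclosed mass, one integration by parts turns that energy (the form $\langle L_\kappa\cdot,\cdot\rangle$ of~\cite{HL}) into a positive multiple of
\begin{equation}\label{E:FORM}
\mathcal I[\xi]:=\int_0^R\Big(\frac{\xi'^2}\alpha-Y\xi^2\Big)\d r,\qquad\xi(0)=\xi(R)=0,\quad\int_0^R\frac{\xi'^2}\alpha\,\d r<\infty.
\end{equation}
The first lemma is the classical Jacobi criterion for this form.

\begin{lemma}\label{L:jacobi}
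The number of growing modes is at most the number of zeros of $\eta$ in $(0,R)$. A star is stable if and only if $\eta$ has no zero in $(0,R)$, and this holds if and only if $\omega\le\pi$.
\end{lemma}

\begin{proof}
The derivatives of $m$ and $h$ with respect to $x$ at fixed $r$ are $\eta$ and $grV_r$. Put $\varphi:=JgrV_r$. Linearising $m'=4\pi r^2\rho(h)$ and $h'=-gr$, and using~\eqref{E:J}, we get
\begin{equation}\label{E:JAC}
\eta'=\alpha\varphi,\qquad\varphi'=-Y\eta,\qquad\eta(0)=0,\quad\varphi(0)>0.
\end{equation}

Since $\alpha\le Cr^2$, we have $\xi(r)^2\le Cr^3\int\xi'^2/\alpha$. So $\mathcal I$ is continuous in the norm $(\int\xi'^2/\alpha)^{1/2}$. If $\xi$ has compact support in an interval where $\eta\ne0$, then~\eqref{E:JAC} gives
\[
\mathcal I[\xi]=\int\alpha^{-1}(\xi'-\xi\eta'/\eta)^2\,\d r\ge0.
\]
By density, $\mathcal I\ge0$ on all $\xi$ that vanish at the zeros of $\eta$. This bounds the Morse index by the number of zeros.

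Suppose that $\eta(r_1)=0$ with $0<r_1<R$, and let $\xi_1:=\eta\mathbf 1_{[0,r_1]}$. The associated bilinear form satisfies $\mathcal I[\xi_1,\xi]=\varphi(r_1)\xi(r_1)$, and $\varphi(r_1)\ne0$. Thus $\mathcal I[\xi_1]=0$, but $\xi_1$ is not in the kernel of the form. So $\mathcal I$ takes negative values, and the star is unstable.

Let $\vartheta(r)$ be the polar angle of $(\varphi,\eta)$, with $\vartheta(0)=0$. By~\eqref{E:JAC},
\begin{equation}\label{E:PRUFER}
\vartheta'=\alpha\cos^2\vartheta+Y\sin^2\vartheta>0\qquad\text{on }(0,R).
\end{equation}
So $\eta$ has no zero in $(0,R)$ exactly when $\vartheta(R)\le\pi$. The vector $(\varphi,\eta)$ is the image of $V$ under a triangular matrix with positive diagonal. Such a matrix never reverses a vector, so the two polar angles differ by less than $\pi$ along the whole star. At the surface $\rho=0$, so the second components of the two vectors agree. Hence $\vartheta(R)\le\pi$ if and only if $\omega\le\pi$.
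\end{proof}

\begin{lemma}\label{L:tail}
For every $p_4>0$ there is $p_5>p_4$ such that, in every star with $p_c\ge p_5$, the function $\eta$ has a zero at some $r>0$ in the region $\{p>p_4\}$.
\end{lemma}

\begin{proof}
Let $h_4$ be the enthalpy at pressure $p_4$, and let $r_4$ be the radius at which it is attained. By Definition~\ref{D:ADM}(c), $h\to\infty$ as $p\to\infty$, so we may assume that the central enthalpy exceeds $h_4+2$. The constants below do not depend on $p_c$.

By~\eqref{E:J}, $(y^2\mathrm e^{2h})'=-8\pi r(\rho+p)\mathrm e^{2h}$. Integrate this between the levels $h_4+2$ and $h_4$, and use $1/3\le y\le1$. We get
\[
\tfrac19\mathrm e^{2h_4+4}\le\mathrm e^{2h_4}+Cr_4^2,
\]
so $r_4\ge c$. Since $\frac{4\pi}3\varrho(p_4)r_4^3\le m(r_4)<r_4/2$, we also have $m(r_4)\ge c$ and $r_4\le C$.

Next we bound $R$. Let $n:=1/(\gamma-1)\in(1,3)$, so that $\rho(h)\ge ch^n$ on $[0,h_4]$. Suppose that $R>2r_4$. Since $-h'\ge m/r^2$, the value $h_*:=h(R/2)$ satisfies $h_*\ge m(R/2)/R$. Therefore
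\[
h_*\ge c/R\qquad\text{and}\qquad h_*\ge cR^2h_*^n.
\]
Together these give $R^{3-n}\le C$. Hence $R\le C$ in all cases.

It follows that $\alpha$ and $Y$ are bounded on $[r_4,R]$. By~\eqref{E:PRUFER}, the number of zeros of $\eta$ there is bounded independently of $p_c$. By Lemma~\ref{L:jacobi} and~\cite{HL}, the total number of zeros tends to infinity. So for large $p_c$ there is a zero in $(0,r_4)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:STABLE}]
By Lemma~\ref{L:jacobi} the unstable central pressures form the open set $\{\omega>\pi\}$. Hence its intersection $G$ with $(p_1,p_2)$ is open and has supremum $p_2$. Choose $p_0<p_1$. In the analytic case, first increase $p_1$ and then choose $p_0$ so that $\varrho$ is analytic near $[p_0,p']$. Choose $p_3>p'+1$ so large that all stars with $p_c\ge p_3-1$ are unstable. Choose any $p_4>p_3$, and let $p_5$ be as in Lemma~\ref{L:tail}.

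Let $\varrho_\lambda$, $\sigma_\lambda$ and $K$ be given by Theorem~\ref{T:GAP}, and let $\omega_\lambda$ be the angle belonging to $\varrho_\lambda$. For small $\lambda$ the equation of state $\varrho_\lambda$ is admissible, because it is a $C^\infty$-small perturbation of $\varrho$ supported in $[p_1,p_4]$. As $\lambda\to0$, we have $\omega_\lambda\to\omega$ uniformly on $[p_1,p_5]$ and $\sigma_\lambda\to\id$. We now go through all stars of $\varrho_\lambda$, for small $\lambda$.

\emph{Central pressure at most $p_1$.} These are also stars of $\varrho$, with the same stability.

\emph{Central pressure $\sigma_\lambda(p)$ with $p\in[p_1,p_3]\setminus K$.} The two curves agree near this point, up to an increasing reparametrisation. So $\omega_\lambda(\sigma_\lambda(p))-\omega(p)$ is a multiple of $2\pi$. It is also uniformly small, and hence zero. The two stars therefore have the same radius, the same mass and, by Lemma~\ref{L:jacobi}, the same stability.

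\emph{Central pressure $\sigma_\lambda(p)$ with $p\in K$, or central pressure in $[\sigma_\lambda(p_3),p_5]$.} We have $\omega>\pi$ on the compact set $K\cup[p_3-1,p_5]$. So these stars are unstable, and so are the stars of $\varrho$ with central pressure in $K\cup[p_3,\infty)$.

\emph{Central pressure at least $p_5$.} In the region $\{p>p_4\}$ the star and its function $\eta$ coincide with those of $\varrho$. By Lemmas~\ref{L:tail} and~\ref{L:jacobi}, the star is unstable.

Hence $\mathcal S(\varrho_\lambda)=\mathcal S(\varrho)$. The remaining assertions are those of Theorem~\ref{T:GAP}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:TWINS}]
Start from $\beta=0$ and the mass-critical polytrope $\varrho=p^{3/4}$. With $h$ measured from the surface, its stars have the form
\[
r=x^{-1}r_1(h/x),\qquad m=m_1(h/x),
\]
where $m_1'<0$ on $(0,1)$. So the mass is a constant $M_0$. Moreover $V_m>0$ inside the star, and $V=(-R/x,0)$ at the surface. Hence $\omega\equiv\pi$.

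Fix a window and pressures $p_1<p_2<p_3$ in it. Let $k$ be a smooth function that vanishes on $[p_0,p_1]$ and has $2n-1$ simple zeros in $(p_2,p_3)$, at which $k'$ is alternately positive and negative, starting with positive. Apply Theorem~\ref{T:EXIST} to $f=(0,\epsilon k)$ with small $\epsilon>0$. The resulting equation of state has $2n-1$ stars of mass $M_0$, at which $\d M/\d p_c$ alternates in sign. Since $\omega$ is close to $\pi$, we have $\omega<\pi$ at $n$ of them and $\omega>\pi$ at the $n-1$ stars in between. These properties persist under small changes of $\beta$ and under changes that are small in the sense of~\eqref{E:DIST}.

We make three such changes or changes above the window. On $(0,\delta/2)$ replace $\varrho$ by $\frac12\delta^{1/12}p^{2/3}$, and interpolate smoothly with positive derivative on $[\delta/2,\delta]$. This contributes $O(\delta^{1/4})$ to~\eqref{E:DIST}. Beyond the window, continue $\varrho$ smoothly with positive derivative, so that it is affine for large $p$. Then $\inf\varrho'>0$. Finally, take $\beta>0$ small, with $\beta<\inf\varrho'$.

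The rescaling $(r,m,\varrho,p)\mapsto(r,\beta m,\beta\varrho,\beta^2p)$ turns~\eqref{E:TOV} into the system with $\beta=1$. It preserves the inequalities $\omega<\pi$ and $\omega>\pi$, and it produces an admissible equation of state with $\gamma=3/2$. Lemma~\ref{L:jacobi} and the continuity of $\omega$ complete the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:MEAS}]
If $\Phi$ has $j$ components, take $N=j+1$. The Borsuk--Ulam theorem, applied to $\lambda\mapsto\Phi(\varrho_\lambda)$ on a small sphere in $\R^N$, gives $\lambda\ne0$ with $\Phi(\varrho_\lambda)=\Phi(\varrho_{-\lambda})$. These two equations of state have the required properties.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABPR} M.~Alford, M.~Braby, M.~Paris and S.~Reddy. Hybrid stars that masquerade as neutron stars. \emph{Astrophys. J.} 629 (2005), 969--978.

\bibitem{AHP} M.~G. Alford, S.~Han and M.~Prakash. Generic conditions for stable hybrid stars. \emph{Phys. Rev. D} 88 (2013), 083013.

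\bibitem{AS} M.~Alford and A.~Sedrakian. Compact stars with sequential QCD phase transitions. \emph{Phys. Rev. Lett.} 119 (2017), 161104.

\bibitem{Buch} H.~A. Buchdahl. General relativistic fluid spheres. \emph{Phys. Rev.} 116 (1959), 1027--1034.

\bibitem{DSV} S.~Dipierro, O.~Savin and E.~Valdinoci. All functions are locally $s$-harmonic up to a small error. \emph{J. Eur. Math. Soc.} 19 (2017), 957--966.

\bibitem{FFM} Y.~Fujimoto, K.~Fukushima and K.~Murase. Extensive studies of the neutron star equation of state from the deep learning inference with the observational data augmentation. arXiv:2101.08156.

\bibitem{Gerlach} U.~H. Gerlach. Equation of state at supranuclear densities and the existence of a third family of superdense stars. \emph{Phys. Rev.} 172 (1968), 1325--1330.

\bibitem{HL} M.~Had\v zi\'c and Z.~Lin. Turning point principle for relativistic stars. \emph{Comm. Math. Phys.} 387 (2021), 729--759.

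\bibitem{HLR} M.~Had\v zi\'c, Z.~Lin and G.~Rein. Stability and instability of self-gravitating relativistic matter distributions. \emph{Arch. Ration. Mech. Anal.} 241 (2021), 1--89.

\bibitem{Ham} R.~S. Hamilton. The inverse function theorem of Nash and Moser. \emph{Bull. Amer. Math. Soc.} 7 (1982), 65--222.

\bibitem{HX} Z.~Hao and J.~Xu. Linear stability and a turning point principle for barotropic liquid stars with a free boundary in general relativity. arXiv:2610.32138.

\bibitem{HTWW} B.~K. Harrison, K.~S. Thorne, M.~Wakano and J.~A. Wheeler. \emph{Gravitation Theory and Gravitational Collapse}. University of Chicago Press, 1965.

\bibitem{Lam} K.~M. Lam. A turning point principle for liquid Lane--Emden stars. arXiv:2607.24530.

\bibitem{LZ} Z.~Lin and C.~Zeng. Separable Hamiltonian PDEs and turning point principle for stability of gaseous stars. \emph{Comm. Pure Appl. Math.} 75 (2022), 2511--2572.

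\bibitem{L92} L.~Lindblom. Determining the nuclear equation of state from neutron-star masses and radii. \emph{Astrophys. J.} 398 (1992), 569--573.

\bibitem{L98} L.~Lindblom. Phase transitions and the mass-radius curves of relativistic stars. \emph{Phys. Rev. D} 58 (1998), 024008.

\bibitem{L14} L.~Lindblom. The relativistic inverse stellar structure problem. arXiv:1402.0035.

\bibitem{LI} L.~Lindblom and N.~M. Indik. Spectral approach to the relativistic inverse stellar structure problem II. \emph{Phys. Rev. D} 89 (2014), 064003.

\bibitem{OSP} D.~D. Ofengeim, P.~S. Shternin and T.~Piran. Sensitivity of the neutron star equation of state inferences to mass and radius measurements. arXiv:2606.02966.

\bibitem{RM} C.~A. Raithel and E.~R. Most. Degeneracy in the inference of phase transitions in the neutron star equation of state from gravitational wave data. \emph{Phys. Rev. Lett.} 130 (2023), 201403.

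\bibitem{RS} A.~D. Rendall and B.~G. Schmidt. Existence and properties of spherically symmetric static fluid bodies with a given equation of state. \emph{Class. Quantum Grav.} 8 (1991), 985--1000.

\bibitem{Seeley} R.~T. Seeley. Extension of $C^\infty$ functions defined in a half space. \emph{Proc. Amer. Math. Soc.} 15 (1964), 625--626.

\bibitem{SL} B.~Sun and J.~M. Lattimer. Correlations between the neutron star mass-radius relation and the equation of state of dense matter. arXiv:2412.14645.

\bibitem{Zehnder} E.~Zehnder. Generalized implicit function theorems with applications to some small divisor problems, I. \emph{Comm. Pure Appl. Math.} 28 (1975), 91--140.

\end{thebibliography}

\end{document}
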